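\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cbar}{\overline{\mathbb{C}}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Co}{\mathrm{Co}(\overline{G})}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Bergman polynomials on an archipelago: short proofs]
{Bergman polynomials on an archipelago: Short proofs for estimates and zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafsson, Putinar, Saff and Stylianopoulos determined the order of growth of the leading coefficients of the Bergman polynomials on a finite union of Jordan domains, and described the limiting distribution of the zeros. We give short proofs of both theorems. The growth estimate is obtained from two mean value inequalities, with no use of Widom's asymptotics, Walsh's polynomials or Schwarz reflection. It holds whenever the boundary can be touched from inside by disks of a fixed radius, and its constants depend only on the ratio of that radius to the capacity. The theorem on zeros, for arbitrary Jordan domains, is derived from the maximum principle for the Cauchy transforms of the conjugate polynomials.
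\end{abstract}

\maketitle

\section{Introduction}

Polynomials orthogonal over a single Jordan domain are governed by the conformal map of its exterior. Carleman \cite{Ca} made this precise for analytic boundaries and Suetin \cite{Su} for smooth ones. When the domain is replaced by several, the exterior map becomes multi-valued, and its powers can no longer serve directly as models for the polynomials. For arc-length measure this obstacle was overcome by Widom \cite{Wi}. The case of area measure was taken up by Gustafsson, Putinar, Saff and Stylianopoulos \cite{GPSS}, who called such a union of domains an \emph{archipelago}.

Two theorems are central to their work. Let $P_n(z)=\lambda_nz^n+\cdots$ be the orthonormal polynomials and $\gamma$ the capacity of the archipelago. The first \cite[Thm~4.1]{GPSS} bounds $\lambda_n$ by constant multiples of $\sqrt{n+1}\,\gamma^{-n-1}$: from above for $C^{2+\alpha}$ boundaries, and from below for analytic ones. The upper bound is deduced there from Widom's asymptotics and an inequality of Suetin. The lower bound uses Schwarz reflection of the Green function and a family of polynomials with equidistributed zeros due to Walsh \cite{Wa63}. The second theorem \cite[Thm~6.1]{GPSS} describes the limits of the zero distributions by means of one subharmonic function built from the Bergman kernel. Its proof draws on the Stahl--Totik theory \cite{StTo}, a theorem of Ambroladze \cite{Am}, Walsh's theory of maximal convergence \cite{Wa}, and an analysis of the branches of a multi-valued reflection.

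We prove both theorems in full, without any of these tools. Three observations take their place.
\begin{itemize}
\item[(i)] The Cauchy transform $Q_n$ of $\overline{P_n}$ starts with $\lambda_n^{-1}z^{-n-1}$, and its Dirichlet integral is at most $\pi^2$. A mean value inequality at infinity turns this into the lower bound for $\lambda_n$. No trial polynomial is needed, so multi-valuedness never arises.
\item[(ii)] The value of a polynomial at a boundary point can be estimated inside one tangent disk. Integrating this estimate gives the upper bound.
\item[(iii)] The maximum principle for $P_n$ and $Q_n$ identifies $\limsup|P_n|^{1/n}$ at every point of the plane. Subharmonicity of its logarithm then comes from Fatou's lemma, and continuity from the open mapping theorem.
\end{itemize}
The first theorem comes out stronger than in \cite{GPSS}: analyticity is not needed, and the constants are explicit and independent of the number of islands. We also recover the exterior estimates for $P_n$. The results of \cite{GPSS} on Christoffel functions and on lemniscates are not treated here.

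The closest earlier arguments concern one island. There the lower bound holds with constant $1$, by an area identity for Faber polynomials that also involves an exterior Dirichlet integral; see Stylianopoulos \cite{St} and, for the link with the Grunsky matrix, Beckermann and Stylianopoulos \cite{BS}. Dragnev and Mi\~na-D\'iaz \cite{DM} found $\limsup|P_n|^{1/n}$ inside one analytic curve and proved its continuity by Rouch\'e's theorem and compactness. For several islands we know of no proofs other than those of \cite{GPSS}; the extension to islands with lakes in \cite{SSST} builds on that paper.

Several of our devices are borrowed. Functions of the second kind such as $Q_n$ are classical, and the Cauchy transform on Bergman spaces is studied, for instance, in \cite{Me}. Lemma~\ref{lem:trace} is a version of Suetin's inequality \cite[p.~38]{Su}, and localization by a peaking polynomial is common in work on Christoffel functions \cite{To}. The translation argument in Lemma~\ref{lem:lip} is a standard one, usually attributed to B{\l}ocki. The formula for the kernel's radius of continuation in Step~2 of Section~\ref{sec:pfzeros}, and the line of reasoning in Step~4, come from \cite{GPSS}; both are proved again below.

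Section~\ref{sec:basic} fixes notation and lists the textbook facts we use, and Section~\ref{sec:prelim} states three lemmas. The main results are formulated in Sections~\ref{sec:growth} and~\ref{sec:zeros}. All proofs are collected in Section~\ref{sec:proofs}, where the two theorems are treated independently of each other.

\section{Basic concepts}\label{sec:basic}

\subsection{Bergman spaces and polynomials}
Let $G_1,\dots,G_N$ be bounded Jordan domains with disjoint closures, the \emph{islands}, and put
$$
G=\bigcup_{j=1}^NG_j,\qquad \Gamma=\partial G,\qquad \Omega=\Cbar\setminus\Gbar .
$$
We write $D(a,r)$ for an open disk, $\mathbb D=D(0,1)$, and $\Co$ for the convex hull of $\Gbar$. The Bergman polynomials $P_n(z)=\lambda_nz^n+\cdots$, $\lambda_n>0$, are orthonormal for $\langle f_1,f_2\rangle=\int_Gf_1\overline{f_2}\,dA$, where $dA$ is area measure. Their zeros lie in $\Co$ (Fej\'er). Indeed, if $P_n=(z-a)q$, then $\langle P_n,q\rangle=0$ says that $a$ is the barycenter of $|q|^2dA|_G$.

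Let $K(z,\zeta)$ be the reproducing kernel of the space $L^2_a(G)$ of square integrable analytic functions. Polynomials are dense in each $L^2_a(G_j)$ \cite[Ch.~I, \S3]{Ga}, hence in $L^2_a(G)$ by Runge's theorem. Thus
\begin{equation}\label{eq:Kseries}
K(\cdot,\zeta)=\sum_{n\ge0}\overline{P_n(\zeta)}\,P_n\quad\text{in }L^2_a(G).
\end{equation}
If $\varphi$ maps $G_j$ conformally onto $\mathbb D$ and is set equal to $0$ on the other islands, the classical formula \cite[p.~33]{Ga} reads
\begin{equation}\label{eq:Kphi}
K(z,\zeta)=\frac{\overline{\varphi'(\zeta)}}{\pi}\,\frac{d}{dz}\,
\frac{\varphi(z)}{1-\overline{\varphi(\zeta)}\varphi(z)},\qquad z\in G,\ \zeta\in G_j .
\end{equation}

\subsection{Potential theoretic preliminaries}
Our reference is \cite{Ra}. The potential of a measure $\sigma$ is $U^\sigma(z)=-\int\log|z-w|\,d\sigma(w)$. Let $\gamma$ be the capacity of $\Gamma$ and $\mu$ its equilibrium measure, which is also the harmonic measure of $\Omega$ at $\infty$. Let $g$ be the Green function of $\Omega$ with pole at $\infty$, extended by $0$ to $\Gbar$. It is continuous and subharmonic in $\C$, and
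$$
g=-\log\gamma-U^\mu,\qquad g(z)=\log|z|-\log\gamma+o(1)\quad(z\to\infty).
$$
The following remark will be used throughout. If $F$ is analytic in $\Omega\setminus\{\infty\}$ and $F(z)=cz^{-k}+O(z^{-k-1})$ at infinity, with $k\in\mathbb Z$, then
\begin{equation}\label{eq:sub}
|F|^2e^{2kg}\ \text{ is subharmonic in $\Omega$, with value $|c|^2\gamma^{-2k}$ at $\infty$.}
\end{equation}

We also need the fact that a connected set with more than one point is non-thin at every point of its closure \cite[Thm~3.8.3]{Ra}. In particular, a subharmonic function in $\C$ that vanishes on $G$ vanishes on $\Gbar$.

\subsection{The Green function and its level curves}
Set
$$
V_t=\{g<t\},\quad L_t=\{g=t\}\quad(t>0),\qquad
\Omega_t=\{z\in\Omega:g(z)>t\}\quad(t\in\mathbb R).
$$
By the maximum principle, $\Omega_t$ is connected, and each component of $V_t$ is simply connected and contains an island. Apart from countably many critical values of $t>0$, the set $L_t$ consists of smooth curves, and the harmonic measure of $\Omega_t$ at $\infty$ is $\frac1{2\pi}|\nabla g|\,|dz|$. For such $t$, every $v$ subharmonic in $\Omega$ satisfies
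\begin{equation}\label{eq:mean}
v(\infty)\le\frac1{2\pi}\int_{L_t}v\,|\nabla g|\,|dz| .
\end{equation}
For $f$ analytic in $G$, we define $\rho(f)\in[1,\infty]$ as the supremum of $e^t$ over those $t>0$ for which $f$ continues analytically to $V_t$. If there are none, $\rho(f)=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Comparison of area and boundary integrals}
We say that $G$ satisfies the \emph{disk condition with radius $r$} if each point of $\Gamma$ lies on the boundary of an open disk of radius $r$ contained in $G$. If the boundary curves are $C^2$-smooth, this is true for some $r>0$.

\begin{lemma}\label{lem:lip}
Under the disk condition, $|\nabla g|\le1/r$ in $\Omega$, and $\mu(D(\zeta,t))\le t/r$ for all $\zeta\in\C$ and $t>0$.
\end{lemma}

\begin{lemma}\label{lem:trace}
Under the disk condition, every polynomial $p$ of degree at most $n$ satisfies
$$
\int_\Gamma|p|^2d\mu\le\frac{8(n+1)}{\pi r^2}\int_G|p|^2dA .
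$$
\end{lemma}

\subsection{Functions of the second kind}
For an arbitrary archipelago, let
$$
Q_n(z)=\int_G\frac{\overline{P_n(w)}}{z-w}\,dA(w),\qquad z\in\Omega .
$$
Expanding the Cauchy kernel and using orthogonality, we get, for large $|z|$,
\begin{equation}\label{eq:Qexp}
Q_n(z)=\sum_{k\ge n}\frac{\langle w^k,P_n\rangle}{z^{k+1}}=\frac1{\lambda_nz^{n+1}}+\cdots .
\end{equation}
The Beurling transform $Sf(z)=-\frac1\pi\,\mathrm{p.v.}\!\int f(w)(z-w)^{-2}dA(w)$ is an isometry of $L^2(\C)$, being the Fourier multiplier $\bar\xi/\xi$; see \cite[Ch.~V]{Ah}. Since $Q_n'=\pi S(\chi_G\overline{P_n})$ in $\Omega$,
\begin{equation}\label{eq:Qdir}
\int_\Omega|Q_n'|^2dA\le\pi^2 .
\end{equation}
The last lemma serves only for the theorem on zeros.

\begin{lemma}\label{lem:root}
For any archipelago, the numbers $M_n=\max_{\Gbar}|P_n|$ satisfy $M_n^{1/n}\to1$, and there is a constant $C$ such that
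\begin{equation}\label{eq:PQ}
|P_n|\le M_ne^{ng}\ \text{ in }\C,\qquad |Q_n|\le CM_ne^{-(n+1)g}\ \text{ in }\Omega .
\end{equation}
Moreover, $\lambda_n^{1/n}\to1/\gamma$.
\end{lemma}

\section{Growth estimates}\label{sec:growth}

Both halves of \cite[Thm~4.1]{GPSS} are contained in the following statement.

\begin{theorem}\label{th:growth}
Suppose that $G$ satisfies the disk condition with radius $r$, as it does for some $r$ when $\Gamma$ is $C^{2+\alpha}$-smooth or analytic. Then, for every $n\ge0$,
$$
\frac{r}{\sqrt2\,\gamma}\,\sqrt{\frac{n+1}{\pi}}\,\frac1{\gamma^{n+1}}
\ \le\ \lambda_n\ \le\
\frac{\sqrt8\,\gamma}{r}\,\sqrt{\frac{n+1}{\pi}}\,\frac1{\gamma^{n+1}} .
$$
\end{theorem}

For two disks of radius $r$ we have $\lambda_0=1/(r\sqrt{2\pi})$, so the upper constant is optimal up to a factor $4$. The lower bound persists, with another constant, without any smoothness; see Remark~\ref{rem:PW}.

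\begin{corollary}\label{cor:ext}
Suppose that $\Gamma$ is $C^2$-smooth. There are positive constants $C$ and $c_\epsilon$, $\epsilon>0$, such that for all $n$
\begin{align*}
|P_n(z)|&\le C\sqrt{n+1}\,\bigl(1+1/\dist(z,\Gamma)\bigr)^{1/2}e^{ng(z)}, &&z\notin\Gbar,\\
|P_n(z)|&\ge c_\epsilon\sqrt{n+1}\;e^{ng(z)}, &&\dist(z,\Co)\ge\epsilon .
\end{align*}
\end{corollary}

This gives \cite[Thm~4.4]{GPSS}. The upper bound is written there with the factor $1/\dist(z,\Gamma)$. That form follows from ours on bounded sets, and cannot hold near $\infty$.

\section{Asymptotic behavior of zeros}\label{sec:zeros}

No smoothness is assumed in this section. Let $\nu_n$ be the unit measure that places mass $1/n$ at each zero of $P_n$, counted with multiplicity, and let $\mathcal C$ be the set of weak* cluster points of $\{\nu_n\}$. Following \cite{GPSS}, define
$$
h(z)=\begin{cases}g(z),&z\in\C\setminus G,\\ -\log\rho(K(\cdot,z)),&z\in G,\end{cases}
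\qquad\qquad\beta=\frac1{2\pi}\Delta h .
$$
The next statement is \cite[Thm~6.1]{GPSS}.

\begin{theorem}\label{th:zeros}
For every archipelago the following hold.
\begin{itemize}
\item[(i)] The function $h:\C\to[-\infty,\infty)$ is continuous and subharmonic, and harmonic off $\Gbar$, and $\beta$ is a unit measure supported in $\Gbar$. If $N\ge2$, then $h$ is bounded below. If $N=1$, then $h=-\infty$ at no more than two points.
\item[(ii)] $U^\beta=-\log\gamma-h$ in $\C$. Moreover $U^\beta\ge U^\mu$, with equality in $\Omega$; that is, $\mu$ is the balayage of $\beta$ onto $\Gamma$.
\item[(iii)] At every $z\in\C$,
$$
\limsup_{n\to\infty}\frac1n\log|P_n(z)|=h(z),\qquad\liminf_{n\to\infty}U^{\nu_n}(z)=U^\beta(z).
$$
Outside $\Co$ both are true limits.
\item[(iv)] $\mathcal C$ is not empty. Each $\sigma\in\mathcal C$ satisfies $U^\sigma\ge U^\beta$ in $\C$, with equality in the unbounded component of $\C\setminus\supp\beta$.
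\item[(v)] $U^\beta=\min_{\sigma\in\mathcal C}U^\sigma$ pointwise; in particular, $U^\beta$ is the lower semicontinuous regularization of $\inf_{\sigma\in\mathcal C}U^\sigma$. In a component of $\C\setminus\supp\beta$, each $\sigma\in\mathcal C$ has either $U^\sigma>U^\beta$ throughout or $U^\sigma=U^\beta$ throughout, and the second case occurs for some $\sigma$.
\item[(vi)] If $\mathcal C$ has just one element, then that element is $\beta$, and $\nu_n\to\beta$ weak*.
\item[(vii)] Let $\supp\beta$ have zero area. If $\C\setminus\supp\beta$ is connected, then $\mathcal C=\{\beta\}$. If it has at most two components, then $\beta\in\mathcal C$.
\end{itemize}
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{The disk condition}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Comparison with the Green functions of the exteriors of the tangent disks gives $g(z)\le\log(1+\dist(z,\Gamma)/r)\le\dist(z,\Gamma)/r$. Hence, for fixed $b\in\C$, the function $g(z+b)-g(z)$ is at most $|b|/r$ on $\Gbar$. It is subharmonic off $\Gbar$ and tends to $0$ at infinity, so it is at most $|b|/r$ everywhere. Thus $g$ is $(1/r)$-Lipschitz. So is its mean over the circle $|z-\zeta|=t$, as a function of $t$. This mean equals $\int\log\max\{t,|w-\zeta|\}\,d\mu(w)-\log\gamma$, whose left derivative is $\mu(D(\zeta,t))/t$.
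\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
The polynomials $\sqrt{(k+1)/\pi}\,w^k$ are orthonormal on $\mathbb D$. By the Cauchy--Schwarz inequality, any $q$ of degree at most $2n$ therefore satisfies
$$
|q(1)|^2\le\frac{2(n+1)^2}{\pi}\int_{\mathbb D}|q|^2dA .
$$
Given $z\in\Gamma$ and a disk $D(a,r)\subset G$ with $|z-a|=r$, take
$$
q(w)=p\bigl(a+(z-a)w\bigr)\,\frac{1+w+\dots+w^n}{n+1}.
$$
On $\mathbb D$ the last factor is bounded in modulus both by $1$ and by $2/((n+1)|1-w|)$. With $\zeta=a+(z-a)w$ and $\delta=2r/(n+1)$, we obtain
$$
|p(z)|^2\le\frac8\pi\int_G\frac{|p(\zeta)|^2\,dA(\zeta)}{\max\{\delta,|z-\zeta|\}^2}.
$$
Now integrate with respect to $d\mu(z)$ and note that, by Lemma~\ref{lem:lip},
\[
\int\frac{d\mu(z)}{\max\{\delta,|z-\zeta|\}^2}=\int_\delta^\infty\mu(D(\zeta,t))\,\frac{2\,dt}{t^3}
\le\frac2{r\delta}=\frac{n+1}{r^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:growth}}
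By \eqref{eq:sub}, the function $|P_n|^2e^{-2ng}$ is subharmonic in $\Omega$. Its value at $\infty$ is at most its mean with respect to $\mu$, so Lemma~\ref{lem:trace} gives
$$
\lambda_n^2\gamma^{2n}\le\int_\Gamma|P_n|^2d\mu\le\frac{8(n+1)}{\pi r^2}.
$$
This is the upper bound.

By \eqref{eq:sub} and \eqref{eq:Qexp}, the function $v=|Q_n'|^2e^{2(n+2)g}$ is also subharmonic in $\Omega$, with $v(\infty)=(n+1)^2\lambda_n^{-2}\gamma^{-2n-4}$. Inequality \eqref{eq:mean} reads
$$
v(\infty)\,e^{-2(n+2)t}\le\frac1{2\pi}\int_{L_t}|Q_n'|^2|\nabla g|\,|dz| .
$$
Integrate over $0<t<\infty$, using $|dz|\,dt=|\nabla g|\,dA$. Lemma~\ref{lem:lip} and \eqref{eq:Qdir} give
$$
\frac{v(\infty)}{2(n+2)}\le\frac1{2\pi}\int_\Omega|Q_n'|^2|\nabla g|^2dA\le\frac{\pi}{2r^2}.
$$
Hence
$$
\lambda_n^2\gamma^{2n+4}\ge\frac{r^2(n+1)^2}{\pi(n+2)}\ge\frac{r^2(n+1)}{2\pi},
$$
which is the lower bound. \qed

\begin{remark}\label{rem:PW}
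For an arbitrary archipelago, let $c_1,\dots,c_{N-1}$ be the critical points of $g$ in $\Omega$, counted with multiplicity, and let $g(\cdot,c_k)$ be the Green functions of $\Omega$ with these poles. The function
$$
v=|Q_n'|^2|\nabla g|^{-2}\exp\Bigl(2(n+1)g-2\sum_kg(\cdot,c_k)\Bigr)
$$
is subharmonic in $\Omega$, because $\log|\nabla g|+g+\sum_kg(\cdot,c_k)$ is harmonic there. The same integration gives $v(\infty)\le\pi(n+1)$, that is,
$$
\lambda_n\ge e^{-\sum_kg(c_k)}\sqrt{\frac{n+1}{\pi}}\,\frac1{\gamma^{n+1}} .
$$
This is an analogue for area measure of the Totik--Widom bound in \cite{CSZ}. It is not used below.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
The function $v=|P_n|^2e^{-2ng}$ is dominated in $\Omega$ by the positive harmonic function $H$ with boundary values $|P_n|^2$, and $H(\infty)\le C(n+1)$ by Lemma~\ref{lem:trace}. By smoothness there is an $s>0$ such that each $z\in\Omega$ with $d=\dist(z,\Gamma)<s$ is at distance $s-d$ from the center $a$ of a disk $D(a,s)\subset\Omega$. Harnack's inequality gives $H(z)\le(2s/d)H(a)$. It also gives $H\le CH(\infty)$ on the compact subset of $\Omega$ where $\dist(\cdot,\Gamma)\ge s$. The first estimate follows.

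Consequently, for a suitable constant $A$, the function $\log(A(n+1)/v)$ is positive on the domain $\{z\in\Cbar:\dist(z,\Co)>\epsilon/2\}$. It is harmonic there, since $P_n$ has no zeros outside $\Co$. By Theorem~\ref{th:growth} its value at $\infty$ is bounded in $n$, and Harnack's inequality yields the second estimate.
\end{proof}

\subsection{Distribution of zeros}\label{sec:pfzeros}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
The first inequality in \eqref{eq:PQ} is the maximum principle for the function \eqref{eq:sub} with $F=P_n$. The second is the same principle with $F=Q_n$, because $|Q_n|\le CM_n$ with $C=\sup_z\int_G|z-w|^{-1}dA(w)$. At $\infty$ the two inequalities give
$$
(C\gamma M_n)^{-1}\le\lambda_n\gamma^n\le M_n .
$$
It remains to show that $M_n^{1/n}\to1$.

Exhaust $G$ by an increasing sequence of compact sets $E_k$, each a union of $N$ closed Jordan domains. The corresponding Green functions $g_k$ decrease to a subharmonic function that vanishes on $G$, hence on $\Gbar$. By Dini's theorem, $\delta_k=\max_{\Gbar}g_k\to0$. The area mean value inequality bounds $|P_n|$ on $E_k$ by a constant $C_k$ independent of $n$. The maximum principle, applied as above, then gives $M_n\le C_ke^{n\delta_k}$. Since also $M_n^2\ge1/\mathrm{area}(G)$, the claim follows.
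\end{proof}

\noindent\textbf{Proof of Theorem~\ref{th:zeros}.}
Put $u_n=\frac1n\log|P_n|$ and $u=\limsup u_n$. By Lemma~\ref{lem:root}, $u_n\le g+o(1)$ uniformly in $\C$. In particular, $u\le g$.

\medskip\noindent
\emph{Step 1: $u=h$ everywhere.}
Let $\zeta\notin G$, and suppose that $u(\zeta)<t<g(\zeta)$. By Lemma~\ref{lem:root}, the series $\sum_nP_n(\zeta)Q_n(z)$ converges uniformly on the domain $\Omega_t$ to a bounded analytic function. By \eqref{eq:Qexp}, the coefficient of $z^{-k-1}$ in its expansion at infinity is
$$
\sum_{n\le k}\langle w^k,P_n\rangle P_n(\zeta)=\zeta^k .
$$
So the sum is $1/(z-\zeta)$. But $\zeta$ lies in the closure of $\Omega_t$ (if $\zeta\in\Gamma$, then $t<0$ and $\Omega_t=\Omega$), so this function is unbounded there. The contradiction shows that $u(\zeta)=g(\zeta)$.

Now let $\zeta\in G$, so that $u(\zeta)\le0$ and $h(\zeta)\le0$. If $u(\zeta)<-t<0$, then the series \eqref{eq:Kseries} converges uniformly on $V_t$ by Lemma~\ref{lem:root}, whence $h(\zeta)\le-t$. Conversely, suppose that $K(\cdot,\zeta)$ continues analytically to $V_t$, and let $s\in(0,t)$ be non-critical. Cauchy's formula on $L_s$ and Fubini's theorem give
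$$
\overline{P_n(\zeta)}=\langle K(\cdot,\zeta),P_n\rangle=\frac1{2\pi i}\int_{L_s}K(z,\zeta)\,Q_n(z)\,dz .
$$
Lemma~\ref{lem:root} then gives $u(\zeta)\le-s$. Together these show that $u(\zeta)=h(\zeta)$.

\medskip\noindent
\emph{Step 2: $h$ is continuous.}
It suffices to prove continuity on each $\overline{G_j}$. Take $\varphi$ as in \eqref{eq:Kphi}, and for $\zeta\in G_j$ put $\zeta^*=1/\overline{\varphi(\zeta)}\in\Cbar$. We claim that $K(\cdot,\zeta)$ continues analytically to $V_t$ if and only if $\varphi$ continues meromorphically to $V_t$ and omits the value $\zeta^*$ there. Indeed, by the identity theorem, either condition forces the component of $V_t$ containing $G_j$ to contain no other island, and the continuation vanishes on the other components. That component is simply connected, and \eqref{eq:Kphi} exhibits $K(\cdot,\zeta)$ as a nonzero multiple of the derivative of a M\"obius transform of $\varphi$ which sends $\zeta^*$ to $\infty$. The claim follows.

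Let $T\in[0,\infty]$ be the supremum of those $t$ for which $\varphi$ continues meromorphically to $V_t$, with $T=0$ if there are none. If $N\ge2$, then $T<\infty$, since $V_t$ is connected for large $t$. If $T=0$, then $h=0$ on $\overline{G_j}$. Otherwise $\varphi$ is meromorphic and non-constant on the component $W$ of $V_T$ that contains $G_j$, where $V_\infty=\C$. Define
$$
m(w)=\min\bigl\{T,\ \inf\{g(z):z\in W,\ \varphi(z)=w\}\bigr\},\qquad w\in\Cbar .
$$
By the claim,
\begin{equation}\label{eq:hm}
h(\zeta)=-m\bigl(1/\overline{\varphi(\zeta)}\bigr),\qquad\zeta\in G_j .
\end{equation}
This also holds on $\partial G_j$: there $1/\overline{\varphi(\zeta)}=\varphi(\zeta)$ and $g(\zeta)=0$, so both sides vanish.

The function $m:\Cbar\to[0,T]$ is continuous. For $t\le T$, the set $\{m<t\}=\varphi(W\cap\{g<t\})$ is open by the open mapping theorem. For $t<T$, the set $W\cap\{g\le t\}$ is compact, so $\{m\le t\}=\varphi(W\cap\{g\le t\})$ is closed. By \eqref{eq:hm}, $h$ is continuous on $\overline{G_j}$, and $h\ge-T$ there. Finally, $h(\zeta)=-\infty$ requires that $N=1$ and that $\varphi$ be meromorphic in $\C$ and omit $\zeta^*$. By Picard's theorem this happens for at most two points $\zeta$.

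\medskip\noindent
\emph{Step 3: the measure $\beta$.}
The $u_n$ are subharmonic and locally uniformly bounded above. By Fatou's lemma, $h=\limsup u_n$ inherits the sub-mean value inequality. Being continuous, $h$ is subharmonic. As $h=g$ off $\Gbar$, the measure $\beta$ is supported in $\Gbar$. The function $h+U^\beta$ is harmonic in $\C$, and at infinity it equals $(1-\beta(\C))\log|z|-\log\gamma+o(1)$. Its circular means are constant, so $\beta(\C)=1$, and then $h+U^\beta\equiv-\log\gamma$. Since $h\le g$, with equality in $\Omega$, this proves (i) and (ii). The two formulas in (iii) follow from Step~1, the identity $U^{\nu_n}=\frac1n\log\lambda_n-u_n$, and $\lambda_n^{1/n}\to1/\gamma$.

\medskip\noindent
\emph{Step 4: the cluster points.}
All $\nu_n$ are carried by the compact set $\Co$, so every subsequence has a further subsequence converging to some unit measure $\sigma\in\mathcal C$. Along it, the area mean of $U^{\nu_n}$ over any disk tends to that of $U^\sigma$, because the area mean of $\log|z-w|$ is continuous in $w$. By Fatou's lemma and (iii), the mean of $U^\sigma$ is at least that of $U^\beta$. Shrinking the disk gives $U^\sigma\ge U^\beta$ everywhere.

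In a component of $\C\setminus\supp\beta$ the difference $U^\sigma-U^\beta\ge0$ is superharmonic, so it is either positive throughout or identically zero. In the unbounded component it extends harmonically to $\infty$ with value $0$, so it is identically zero. This proves (iv). It also completes (iii): for $z\notin\Co$, weak* convergence along a subsequence gives $U^{\nu_n}(z)\to U^\sigma(z)=U^\beta(z)$, whatever the cluster point $\sigma$.

Given $z\in\C$, choose a subsequence along which $U^{\nu_n}(z)\to U^\beta(z)$ and $\nu_n\to\sigma$. The logarithmic kernel is lower semicontinuous, so $U^\sigma(z)\le U^\beta(z)$, and hence equality holds. With the dichotomy above, this gives (v).

Lastly, two measures whose potentials agree almost everywhere are equal. Thus (vi) follows from (v). In (vii), if $\C\setminus\supp\beta$ is connected, then (iv) gives $U^\sigma=U^\beta$ almost everywhere for every $\sigma\in\mathcal C$. If there is one bounded component, the same is true of the $\sigma$ that (v) provides for that component. \qed

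\end{document}
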